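# Induced interactions between impurities in a quenched one-dimensional Bose gas: a derivation from the many-body Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study mobile impurities that are suddenly coupled to a one-dimensional Bose gas with contact repulsion $g_{BB}$. We prove that at high density the many-body wave function follows a few-body Hamiltonian without fitting parameters. The error is bounded in norm, uniformly in the length of the system. The number of impurities and the ratio $g_{IB}/g_{BB}$ are arbitrary, and the impurities may move through the gas with any subsonic velocity $u$. If the boson-impurity range shrinks slowly with the density, the induced interaction becomes a contact potential of strength $-g_{IB}^2/[g_{BB}(1-u^2/c^2)]$, where $c$ is the speed of sound. The proof requires a uniform background gas and a boson-impurity range larger than the healing length. Strictly zero range is treated only in a heavy-impurity limit.

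## I. Introduction

A particle immersed in a quantum fluid deforms it, and a second particle feels the deformation. It is then customary to eliminate the fluid and keep only an induced potential, as in the theory of dilute helium mixtures [1]. Cold atoms make it possible to follow impurities in real time [2]. One may therefore ask whether the induced potential also governs the dynamics after a sudden change of parameters.

Let us recall what is known in one dimension. The static induced potential has been computed at weak and strong boson-impurity coupling [3–5]. Schecter and Kamenev [6] obtained a velocity-dependent contact term from an effective phonon theory. Mistakidis, Volosniev and Schmelcher [7] simulated a quench of two impurities in a trapped gas of 100 bosons. They found qualitative agreement, for $|g_{IB}|\le0.3g_{BB}$, with a two-body model whose contact coupling is close to $-g_{IB}^2/g_{BB}$. The mass and spring constant of that model were fitted.

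Rigorous derivations for interacting bosons have concerned a single impurity, and they end at the Bogoliubov–Fröhlich Hamiltonian [8–11]. The most recent one [11] treats three dimensions and requires the volume to grow more slowly than the cube root of the density. Induced pair potentials have been derived when the medium is a free field [12] or an ideal Fermi gas [13,14]. To our knowledge, no such derivation exists for an interacting Bose gas.

This paper gives one, and it improves on Ref. [7] in two ways. *First*, the effective model becomes a theorem about the full wave function, with explicit parameters and an error bound that survives the thermodynamic limit. *Second*, the theorem covers any coupling ratio, any number of impurities, and subsonic motion. The values of the limiting couplings were anticipated in Refs. [6,7]. The new result is that they describe the exact dynamics.

Section II defines the problem. Section III presents the effective Hamiltonian, the results, and their limits. Section IV proves the main theorem, and Sec. V summarizes. The appendices establish the required properties of the gas and treat a ring of fixed length.

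## II. Hamiltonian

We set $\hbar$ and the boson mass to one. There are $N=nL$ bosons on a ring of length $L\ge1$, with
$$H_B=-\frac12\sum_i\partial_{x_i}^2+g\sum_{i<l}\delta(x_i-x_l),\qquad g\equiv g_{BB}>0 .$$
Let $\Psi_0$ be the ground state and $E_0$ its energy. We write $K=H_B-E_0$, $P=-i\sum_i\partial_{x_i}$ and $c=\sqrt{gn}$. The healing length is $1/c$. For a real function $h$ on the ring we define
$$\rho(h)=\sum_ih(x_i),\qquad \tilde h=h-\frac1L\int h,\qquad X(h)=\rho(\tilde h).$$

The $M$ impurities have coordinates $y=(y_1,\dots,y_M)$ and the Hamiltonian
$$H_I=\sum_j\Big[-\frac{\partial_{y_j}^2}{2m_j}+U_j(y_j)\Big]+\sum_{j<l}g_{jl}\,\delta(y_j-y_l),$$
with bounded $U_j\ge0$ and real $g_{jl}$. They may be distinguishable or identical. The bosons feel a trap $V$ and the impurity potentials $W_j$:
$$h_y(x)=V(x)+\sum_jW_j(x-y_j).$$
Up to a constant, the Hamiltonian after the quench is
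$$H=K-uP+H_I+X(h_y),\qquad u=\beta c,\quad|\beta|<1. \tag{1}$$
For $u\ne0$ it is written in the frame of a trap that moves through a gas at rest. The change of frame may twist the boundary conditions of the impurities, which does not affect the proof. The initial state is $\Psi_0\otimes\phi$.

Let $e(x)=\sum_{l\in\mathbb Z}[1+(x+lL)^2]^{-1}$. We assume that $V$ and $W_j$ are $C^5$ functions and that, for some $\Lambda\ge1$,
$$|V^{(k)}|,\ |W_j^{(k)}|\le\Lambda e\qquad(0\le k\le5). \tag{2}$$
Then $|\partial_x^kh_y|\le\Lambda w$, where $w(x)=e(x)+\sum_je(x-y_j)$. This envelope obeys $|w'|,|w''|\le Cw$, and its integral and maximum are at most $C$.

Constants $C$ may depend on $g,\beta,M,m_j,g_{jl}$ and on an upper bound for the ground-state energy of $H_I$. They do not depend on $n$, $L$ or $\Lambda$ unless stated otherwise.

## III. Effective Few-Body Hamiltonian

Put $g_u=g(1-u^2/c^2)$ and define
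$$H_{\rm eff}=H_I+\mathcal V(y),\qquad \mathcal V(y)=-\frac1{2g_u}\int\tilde h_y(x)^2dx. \tag{3}$$
Up to a constant,
$$\mathcal V=-\frac1{g_u}\sum_j\int V(x)W_j(x-y_j)\,dx-\frac1{g_u}\sum_{j<l}\int W_j(x-y_j)W_l(x-y_l)\,dx .$$
Let $B=H_{\rm eff}-E_*$, with $E_*$ chosen so that the lowest eigenvalue of $B$ is one.

**Theorem.** *For all $N$, $L\ge1$, $t\in\mathbb R$ and $\phi$ in the domain of $B^{3/2}$,*
$$\big\|e^{-iHt}(\Psi_0\otimes\phi)-\Psi_0\otimes e^{-iH_{\rm eff}t}\phi\big\|\le C\Lambda^3n^{-1/32}(1+|t|)\,\|B^{3/2}\phi\|. \tag{4}$$

The induced potential is of order one in this limit, so its effect is captured to all orders. The theorem also gives convergence of the reduced state of the impurities in trace norm, and hence of their natural occupations and pair density.

*Contact limit.* Let $W$ be a $C^5$ function with unit integral and support in $[-\frac12,\frac12]$. Take $W_j(x)=g_jr^{-1}W(x/r)$, and define
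$$H_c=H_I-\sum_j\frac{g_j}{g_u}V(y_j)-\sum_{j<l}\frac{g_jg_l}{g_u}\,\delta(y_j-y_l). \tag{5}$$

**Corollary.** *Let $r=n^{-s}$ with $0<s<1/576$, and let $V$ satisfy (2) with a fixed constant. There are real numbers $\theta=\theta(n,L)$ such that*
$$\big\|e^{-iHt}(\Psi_0\otimes\phi)-e^{-i\theta t}\,\Psi_0\otimes e^{-iH_ct}\phi\big\|\to0\qquad(n\to\infty).$$
*The convergence is uniform in $L\ge1$, in bounded $t$, and in normalized $\phi$ with bounded $\langle\phi,H_I\phi\rangle$.*

Impurities with $g_jg_l<0$ therefore repel, as suggested in the outlook of Ref. [7]. Motion enhances the interaction by the factor $1/(1-u^2/c^2)$, in agreement with the weak-coupling limit of Ref. [6].

*Trapped case.* Let $u=0$, and take two identical impurities of mass $m$ with $g_j=g_{IB}$ and $g_{12}=g_{II}$. Let $U_j$ and $V$ both equal $kx^2/2$, up to constants, in a window of any fixed size. Inside the window, Eq. (5) is the model of Ref. [7] with
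$$\overline m_{\rm eff}=m,\qquad \overline k=k\Big(1-\frac{g_{IB}}{g_{BB}}\Big),\qquad g^i_{II}=-\frac{g_{IB}^2}{g_{BB}}. \tag{6}$$
These values are close to the fits reported there:

| $g_{IB}/g_{BB}$ | Quantity | Fit in Ref. [7] | Eq. (6) |
|---|---|---|---|
| $0.1$ | $g^i_{II}/g_{BB}$ | $-0.011$ | $-0.01$ |
| $0.3$ | $g^i_{II}/g_{BB}$ | $-0.10$ | $-0.09$ |
| $-0.1$ | $\overline m_{\rm eff}/m,\ \overline k/k$ | $1.02,\ 1.14$ | $1,\ 1.1$ |
| $-0.3$ | $\overline m_{\rm eff}/m,\ \overline k/k$ | $1.075,\ 1.46$ | $1,\ 1.3$ |

On a fixed ring we can say more. The proof is in Appendix C.

**Proposition 1.** *Fix $L$ and the potentials, and let $u=0$. Constants may depend on these data.*

*(i) The positive ground state of $H_B+\rho(V)$ differs from $\Psi_0$ by at most $Cn^{-1/4}$ in norm. The quench may thus start from the trapped gas.*

*(ii) For each $l$, the $l$th eigenvalue of $H$ tends to that of $H_{\rm eff}$ as $n\to\infty$.*

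*(iii) Let $V=0$, and consider the strictly zero-range Hamiltonian*
$$H_\sigma=\sigma^{-2}K+H_I+\sigma^{-1}\sum_jg_j\Big[\sum_i\delta(x_i-y_j)-n\Big].$$
*After a rescaling of time, it describes impurities of mass $m_j/\sigma^2$ with couplings $\sigma g_j$. For suitable $\theta_n$ and all $\phi$ and $t$,*
$$\lim_{n\to\infty}\lim_{\sigma\to0}\big\|e^{-iH_\sigma t}(\Psi_0\otimes\phi)-e^{-i\theta_nt}\,\Psi_0\otimes e^{-iH_ct}\phi\big\|=0 .$$

*Limits of applicability.* Our results do not cover the exact system simulated in Ref. [7]. There the trap confines the whole cloud, whereas ours is a well in a uniform gas. There the boson-impurity range is zero at equal masses, whereas our Corollary keeps it much larger than the healing length. The exponents are not optimized, and Eq. (4) is not informative for $N=100$. The table is therefore only a consistency check.

## IV. Derivation of the Quench Dynamics

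### A. Properties of the gas

We use the parameters
$$\varepsilon=n^{-1/16},\quad v=(1-\varepsilon)c,\quad Q=n^{8/9},\quad\kappa=n^{-15/7},$$
and write $d(P)={\rm dist}(P,2\pi n\mathbb Z)$. The following lemmas are proved in Appendices A and B.

**Lemma 1 (Landau bound).** *For all $N,L,g$,*
$$E_0=\frac{gN^2}{2L}(1-\bar\varphi),\qquad0\le\bar\varphi\le C_0\big[(g/n)^{1/4}+1/N\big], \tag{7}$$
*with an absolute constant $C_0$. For large $n$, uniformly in $L\ge1$,*
$$K\ge v\min\{d(P),Q\}, \tag{8}$$
*and $K\ge2\pi v/L$ on the orthogonal complement of $\Psi_0$.*

**Lemma 2 (local particle number).** *For large $n$, $\rho(w)\le C(n+K/n)$.*

For $q\in(2\pi/L)\mathbb Z$, $q\neq0$, let $\rho_q=\sum_ie^{iqx_i}$ and $\mu_k(q)=\langle\rho_q\Psi_0,K^k\rho_q\Psi_0\rangle$.

**Lemma 3 (structure factor).** *We have $\mu_1=Nq^2/2$. For large $n$ and $|q|\le1/\varepsilon$,*
$$\mu_0(q)=\frac{N|q|}{2c}\,[1+O(\varepsilon)].$$

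### B. Lower bound on the energy

States with quantized circulation have large momentum and little energy. We suppress them with a penalty, which is removed in Sec. IV D. Define
$$K_u=K-uP+\kappa P^4 .$$

The link between Landau's criterion and finite compressibility is familiar from linear response [15]. The next inequality is an operator version with the sharp leading constant. It uses a twist of the wave function in the spirit of Ref. [16].

**Proposition 2.** *Let $|h|,|h'|\le aw$ with $1\le a\le n^{1/8}$. For large $n$,*
$$K_u+X(h)\ge-\frac1{2g_u}\int\tilde h^2-C\varepsilon a^4. \tag{9}$$

*Proof.* Put $\alpha=c/Q^3=\sqrt g\,n^{-13/6}$, so that $\alpha\ll\kappa$. Equation (8) for $|P|\le Q$, and $\alpha P^4\ge v|P|$ for $|P|\geq Q$, give
$$K\mp vP+\alpha P^4\ge0. \tag{10}$$

*Twist.* For a real periodic $f$,
$$e^{-i\rho(f)}Pe^{i\rho(f)}=P+\rho(f'),\qquad e^{-i\rho(f)}Ke^{i\rho(f)}=K+j(f')+\tfrac12\rho(f'^2),$$
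where the current $j(f')=\frac12\sum_i\{f'(x_i),-i\partial_{x_i}\}$ is linear in $f'$. Set
$$b=u/v,\qquad D=2(v^2-u^2),\qquad h_1=h-\tilde h^2/D .$$
Conjugate the two inequalities (10) with functions $f_\pm$ defined by $f'_\pm=\mp\tilde h_1/[v(1\pm b)]$. Add the results with weights $(1\pm b)/2$. The currents cancel, leaving
$$K-uP+X(h_1)+\frac{\rho(\tilde h_1^2)}D+\alpha\sum_\pm\frac{1\pm b}2(P+Y_\pm)^4\ge0, \tag{11}$$
where $Y_\pm=\rho(f'_\pm)$. By the choice of $h_1$,
$$X(h_1)+\frac{\rho(\tilde h_1^2)}D=X(h)+\frac nD\int\tilde h^2+\frac{\rho(\tilde h_1^2-\tilde h^2)}D. \tag{12}$$
Here $n/D=[1+O(\varepsilon)]/(2g_u)$ and $|\tilde h_1^2-\tilde h^2|\le Ca^3(w+1/L)/n$.

*Moderate local density.* Fix a large constant $C_1$, and let $\psi$ be normalized and supported where $\rho(w)\le2C_1n$. On this set the last term of (12) is at most $Ca^3/n$. The functions $Y_\pm$ and $[P,Y_\pm]$ are bounded there by $Cac$. Expanding $(P+Y_\pm)^2\psi$ and using $\|P\psi\|^2\le\|P^2\psi\|$, we find
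$$\|(P+Y_\pm)^2\psi\|^2\le C(\|P^2\psi\|^2+a^4c^4).$$
Since $\alpha c^4\le C\varepsilon$, inequality (9) holds for such $\psi$, even with $\kappa$ replaced by $C\alpha$.

*Large local density.* Let $\psi$ be supported where $\rho(w)\ge C_1n$. Equation (10) gives $K-uP+\alpha P^4\ge(1-|b|)K$. If $C_1$ is large enough, Lemma 2 gives $\langle K\rangle\ge n\langle\rho(w)\rangle/C$. Also $|X(h)|\le Ca\rho(w)$ on this set. Hence $\langle K-uP+\alpha P^4+X(h)\rangle\ge0$.

*Joining the regions.* Choose smooth functions $\chi_1,\chi_2$ of $\rho(w)/n$, supported in the two regions, with $\chi_1^2+\chi_2^2=1$. The localization error of $K$ is
$$\tfrac12\sum_l|\nabla\chi_l|^2\le C/n,$$
because $w'^2\le Cw$ and $\rho(w)\le2C_1n$ on the support of the gradients. There is no error for $P$ or $X(h)$. The first two commutators of $\chi_l$ with $P$ are bounded, so
$$\sum_l\|P^2\chi_l\psi\|^2\le C(\|P^2\psi\|^2+\|\psi\|^2).$$
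As $\kappa/\alpha\to\infty$, the penalty in $K_u$ covers both regions. ∎

We may now assume that $\eta:=\varepsilon\Lambda^6$ is smaller than a suitable constant, since otherwise Eq. (4) is trivial. Define
$$A=H+\kappa P^4-E_*=[K_u+X(h_y)-\mathcal V(y)]+B .$$
Applying Eq. (9) at each $y$ gives
$$A\ge(1-C\eta)B\ge\tfrac12. \tag{13}$$

### C. Upper bound on the energy

Write $h_y(x)=\sum_qh_q(y)e^{iqx}$ and $\Delta_q=c|q|-uq$. We dress the impurities with
$$\xi_y=-\sum_{\varepsilon\le|q|\le1/\varepsilon}\frac{h_q(y)}{\Delta_q}\,\rho_q\Psi_0,\qquad \psi(y)=\phi(y)(\Psi_0+\xi_y).$$
The vectors $\rho_q\Psi_0$ have distinct momenta and are orthogonal to $\Psi_0$. Lemma 3 therefore yields
$$\|\xi_y\|^2+\|\nabla_y\xi_y\|^2\le\frac{C\Lambda^2}{c\varepsilon},\qquad\langle\xi_y,K_u\xi_y\rangle\le C\Lambda^2, \tag{14}$$
and
$$2\,{\rm Re}\langle X(h_y)\Psi_0,\xi_y\rangle+\langle\xi_y,K_u\xi_y\rangle=-\sum_{\varepsilon\le|q|\le1/\varepsilon}\frac{N|q||h_q|^2}{2c\Delta_q}+O(\varepsilon\Lambda^2). \tag{15}$$

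Pairing $q$ with $-q$ turns the sum into $-(L/2g_u)\sum|h_q|^2$. The omitted modes contribute $O(\varepsilon\Lambda^2)$. For $0<|q|<\varepsilon$ this follows from $L|h_q|\le C\Lambda$, and for $|q|>1/\varepsilon$ from $\int h_y'^2\le C\Lambda^2$. Thus the right side of (15) equals $\mathcal V(y)+O(\varepsilon\Lambda^2)$.

The cubic term is controlled by Eq. (9), applied to $\pm h_y/\varepsilon$:
$$|\langle\xi_y,X(h_y)\xi_y\rangle|\le\varepsilon\langle\xi_y,K_u\xi_y\rangle+C\varepsilon^{-2}\Lambda^4\|\xi_y\|^2\le C\eta .$$

It remains to treat $B$. The contact terms of $H_I$ are infinitesimally form bounded by the kinetic energy, and $|\mathcal V|\le C\Lambda^2$. Hence $B$ and $1+\sum_j(-\partial_{y_j}^2+U_j)$ bound each other up to factors $C\Lambda^2$. By (14), $\langle\phi\xi,B\phi\xi\rangle\le C\eta\langle\phi,B\phi\rangle$. The cross terms in $\langle\psi,B\psi\rangle$ vanish because $\xi_y\perp\Psi_0$. Altogether,
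$$\langle\psi,A\psi\rangle\le(1+C\eta)\langle\phi,B\phi\rangle,\qquad\|\psi-\Psi_0\otimes\phi\|\le C\sqrt\eta\,\|\phi\|. \tag{16}$$

### D. Time evolution

Let $F=\Psi_0\otimes B\phi$ and $J\phi=A^{-1}F$. Since $\langle\psi,F\rangle=\langle\phi,B\phi\rangle$, Eqs. (13) and (16) give
$$\|A^{1/2}(\psi-J\phi)\|^2=\langle\psi,A\psi\rangle-2\langle\phi,B\phi\rangle+\langle F,A^{-1}F\rangle\le C\eta\langle\phi,B\phi\rangle .$$
Consequently,
$$\|J\phi-\Psi_0\otimes\phi\|\le C\sqrt\eta\,\|B^{1/2}\phi\|. \tag{17}$$

We next remove the penalty. Equation (9) for $2h_y$ shows that $K_u\le2A+C\Lambda^2$. Equation (9) for $\pm\partial_x^kh_y$ then gives
$$\|A^{-1/2}X(\partial_x^kh_y)A^{-1/2}\|\le C\Lambda^2\qquad(k\le4).$$
The vector $F$ is invariant under translations of the bosons. Thus $e^{isP}J\phi=A(s)^{-1}F$, where $A(s)$ has $h_y(x)$ replaced by $h_y(x+s)$. This is a bounded perturbation that is $C^4$ in $s$. Its fourth derivative at $s=0$ produces finitely many resolvent products, each with at most four factors $X(\partial_x^kh_y)$. Therefore
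$$\kappa\|P^4J\phi\|\le C\kappa\Lambda^8\|B\phi\|\le C\sqrt\eta\,\|B\phi\|. \tag{18}$$

The operators $K-uP+H_I$ and $P^4$ commute and are bounded below, so the domain of $A$ lies in that of $H$. For $\phi$ in the domain of $B^2$,
$$(H-E_*)J\phi-JB\phi=(\Psi_0\otimes B\phi-JB\phi)-\kappa P^4J\phi .$$
By (17) and (18), the norm of the right side is at most $C\sqrt\eta\,\|B^{3/2}\phi\|$. Integrate the time derivative of $e^{i(H-E_*)t}Je^{-iBt}\phi$, and use (17) at both endpoints. Since $\sqrt\eta=\Lambda^3n^{-1/32}$, this proves Eq. (4), which extends by density to the domain of $B^{3/2}$. ∎

### E. The contact limit

For the potentials of the Corollary, $\Lambda\le Cr^{-6}$. Hence $\eta_1:=\Lambda^3n^{-1/32}\to0$.

Let $\theta$ be the constant part of $\mathcal V$. The probability density of $y_j-y_l$ is Hölder continuous with exponent $1/2$, with constant at most $C\|\phi\|_{H^1}^2$. It follows that
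$$|\langle\phi,(H_{\rm eff}-\theta-H_c)\phi\rangle|\le Cr^{1/2}\|\phi\|_{H^1}^2,$$
uniformly in $L$. The resolvents of $H_{\rm eff}-\theta$ and $H_c$ therefore approach each other in norm. So do their evolutions on states of bounded energy, for bounded times. Moreover, $\|B^{1/2}\phi\|$ stays bounded.

Apply the theorem to the spectral component of $\phi$ with $B\le E$. Including the discarded component, the error is at most
$$C[E^{-1/2}+E\eta_1(1+|t|)]\,\|B^{1/2}\phi\| .$$
The choice $E=\eta_1^{-2/3}$ proves the Corollary. ∎

## V. Summary and Outlook

We have derived the quench dynamics of impurities in a dense Lieb–Liniger gas from the many-body Schrödinger equation. The gas stays close to its ground state and acts through the potential (3). In the contact limit this gives the two-body model of Ref. [7] with the parameters (6), and extends it to any number of impurities, any coupling ratio and subsonic motion.

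Two problems remain open. One is a strictly zero boson-impurity range at fixed masses and couplings. The self-energy then grows as $\sqrt n$ and must be controlled to within a vanishing error. The other is a fully trapped cloud, for which a substitute for Lemma 1 is needed.

## Appendix A: The Landau bound

We use the Bethe solution [17], its existence and uniqueness [18], and its completeness [19]. An eigenbasis of $H_B$ is labelled by integers $\nu_1\le\dots\le\nu_N$. Each label determines unique roots $\lambda_1<\dots<\lambda_N$ through
$$L\lambda_j=2\pi\nu_j+\sum_{l\ne j}2\arctan\frac g{\lambda_j-\lambda_l}. \tag{A1}$$
The energy is $\frac12\sum\lambda_j^2$ and the momentum is $(2\pi/L)\sum\nu_j$. The solution exists and is smooth for real ordered $\nu$ as well. We denote by $\lambda^0$ the solution for $\nu=0$. It is symmetric about zero.

*An energy inequality.* Replace $\nu$ by $s\nu$ with $0\le s\le1$. Differentiating (A1) gives $G\,d\lambda/ds=2\pi\nu$, where
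$$(Gp)_j=Lp_j+\sum_l\mathcal K_{jl}(p_j-p_l),\qquad\mathcal K_{jl}=\frac{2g}{g^2+(\lambda_j-\lambda_l)^2}.$$
The matrix $G$ is symmetric and positive definite.

We claim that $p=G^{-1}\nu$ is nondecreasing. On the differences $p_{j+1}-p_j$, the matrix $G$ acts as a matrix $\hat G$ with positive eigenvalues. Its off-diagonal entries are
$$\hat G_{jm}=\sum_{l\le m}(\mathcal K_{j+1,l}-\mathcal K_{jl})\quad(m<j),\qquad\hat G_{jm}=\sum_{l>m}(\mathcal K_{jl}-\mathcal K_{j+1,l})\quad(m>j).$$
They are nonpositive, since $\mathcal K$ decreases with distance. Thus $\hat G^{-1}=\int_0^\infty e^{-t\hat G}dt$ has nonnegative entries, which proves the claim.

Equation (A1) also gives
$$2L\lambda_j=(G\lambda)_j+2\pi s\nu_j+\sum_{l\neq j}\Theta(\lambda_j-\lambda_l),\qquad\Theta(x)=2\arctan\frac gx-\frac{2gx}{g^2+x^2}.$$
The function $\Theta$ is odd and positive for $x>0$. Take the scalar product with $p$. The last two terms contribute nonnegative amounts, so $2L\,\lambda\cdot p\ge\lambda\cdot\nu$.

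Now $dE/ds=2\pi\lambda\cdot p$, and $\lambda\cdot\nu$ increases with $s$ because $G^{-1}>0$. Integration over $s$ gives
$$E(\nu)-E_0\ge\frac\pi L\,\nu\cdot\lambda^0. \tag{A2}$$

*The ground-state roots.* At weak coupling the roots fill a semicircle [20]. We need a quantitative form of this fact. Put
$$z_j=\lambda_j^0/c,\qquad \gamma=g/n,\qquad \varphi(x)=1-x\arctan(1/x),$$
with $\varphi(0)=1$. Then $0\le\varphi(x)\le\min(1,x^{-2})$. With $\varphi_{jl}=\varphi((z_j-z_l)/\sqrt\gamma)$, Eq. (A1) reads
$$z_j=\frac2N\sum_{l\ne j}\frac{1-\varphi_{jl}}{z_j-z_l}. \tag{A3}$$

Let $\omega_k=N^{-1}\sum_jz_j^{2k}$ and $\bar\varphi=N^{-2}\sum_{j,l}\varphi_{jl}$. Multiply (A3) by $z_j^{2k-1}$, sum, and symmetrize. The odd moments vanish, so
$$\omega_k=\sum_{i=0}^{k-1}\omega_i\omega_{k-1-i}-R_k,\qquad R_k=\frac1{N^2}\sum_{j,l}\varphi_{jl}\frac{z_j^{2k-1}-z_l^{2k-1}}{z_j-z_l}\ge0. \tag{A4}$$
On the diagonal the quotient means the derivative. The case $k=1$ is the identity in Eq. (7).

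By induction, $\omega_k$ is at most the Catalan number $\mathsf C_k\le4^k$. Hence $|z_j|\le2$, and $R_k\le(2k-1)4^{k-1}\bar\varphi$.

Suppose that an interval of length $\sqrt\gamma$ contains $\ell$ of the $z_j$. Sum (A3) over all indices above the middle of this group. The left side is at most $2N$. On the right, only pairs across the cut remain, and all of them are positive. The pairs inside the interval alone give
$$2N\ge\frac2N\Big\lfloor\frac{\ell^2}4\Big\rfloor\frac\pi{4\sqrt\gamma}.$$
Thus $\ell\le1+CN\gamma^{1/4}$. Summing the bound on $\varphi$ over such intervals completes the proof of Eq. (7).

Set $d_k=(\mathsf C_k-\omega_k)/4^k$. Equation (A4) and $\sum_i\mathsf C_i4^{-i}=2$ imply
$$d_k\le\max_{i<k}d_i+(2k-1)\bar\varphi/4,$$
so $d_k\le k^2\bar\varphi/4$. Since $\mathsf C_k4^{-k}\ge k^{-3/2}/4$, the fraction of roots with $|z_j|\ge2(1-\varepsilon)$ is at least
$$\tfrac14k^{-3/2}-\tfrac14k^2\bar\varphi-e^{-2k\varepsilon}.$$
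Choose $k=\lfloor n^{1/15}\rfloor$ and use $\bar\varphi\le Cn^{-1/4}$. The first term dominates. The number $N_*$ of roots with $\lambda^0_j\ge2v$ therefore satisfies $2\pi N_*/L\ge Q$ for large $n$.

*Conclusion.* Let $S_m$ be the sum of the $m$ largest ground-state roots, and let $a_m=\nu_{N-m+1}-\nu_{N-m}\ge0$. Then
$$\nu\cdot\lambda^0=\sum_{m=1}^{N-1}a_mS_m,\qquad\sum_j\nu_j\equiv\sum_{m=1}^{N-1}ma_m\pmod N .$$
By symmetry, $S_m=S_{N-m}\ge2v\min\{{\rm dist}(m,N\mathbb Z),N_*\}$. The right side is subadditive in $m$, so (A2) gives Eq. (8).

If some $a_m$ is nonzero, (A2) also gives $E-E_0\ge2\pi v/L$. Otherwise the state is a boost of $\Psi_0$, and a nontrivial boost costs at least $2\pi^2n/L$. This proves Lemma 1. ∎

## Appendix B: Density estimates

*Proof of Lemma 2.* It suffices to show that $n\rho(1_I)\le2K+Cn^2$ for every unit interval $I$. The lemma then follows from $w\le C\int w(s)1_{[s,s+1]}\,ds$. For $L\le3$ the claim is trivial.

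For $L>3$ we use geometric localization [21]. Take smooth functions with $\zeta^2+\bar\zeta^2=1$, where $\zeta=1$ on $I$ and $\zeta$ is supported in an interval $I'$ of length three. For a normalized $\psi$ and each set $S$ of particle labels, put
$$\psi_S=\psi\prod_{i\in S}\zeta(x_i)\prod_{i\notin S}\bar\zeta(x_i).$$
The localization error is at most $C\rho(1_{I'})$. We drop the repulsion between $S$ and its complement.

The $k=|S|$ inner particles fit on a ring of length three. By Eq. (7), their energy is at least $gk^2/12-C$. The other particles have energy at least $E_0-gnk$. This follows by adding $k$ particles in the constant orbital, since the bosonic ground state is also the absolute ground state.

Now use $gk^2/12-gnk-C\ge nk-Cn^2$ and $\sum_S|S|\|\psi_S\|^2=\langle\rho(\zeta^2)\rangle$. We obtain
$$n\rho(1_I)\le K+Cn^2+C\rho(1_{I'}).$$
Let $b_*$ be the smallest number such that $n\rho(1_I)\le2K+b_*$ for all unit intervals. Inserting this bound for the three parts of $I'$ gives $b_*\le Cn^2+b_*/2$ for large $n$. ∎

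*Proof of Lemma 3.* The value of $\mu_1$ is the $f$-sum rule. Equation (8) gives $\mu_0\le\mu_1/(v|q|)$. For the opposite bound we use the third-moment sum rule [22], which we derive for the contact interaction.

The kinetic energy $T_B$ equals $2H_B(g)-H_B(2g)$. Equation (7) therefore gives
$$T_B\le2K+CLn^{7/4}. \tag{B1}$$
Let $e_{\rm kin}$ and $e_{\rm int}$ be the kinetic and interaction energy densities in $\Psi_0$. Then $3e_{\rm kin}+e_{\rm int}\le gn^2/2+Cn^{7/4}$.

For real smooth $f$,
$$K\rho(f)\Psi_0=-\sum_i\big[f'(x_i)\partial_{x_i}+\tfrac12f''(x_i)\big]\Psi_0 .$$
Up to a sign, this is the first variation of $\Psi_0$ under the unitary change of coordinates $x\mapsto x-sf'(x)$. That map preserves the ordering of the particles, and $\Psi_0$ is smooth in each ordered sector. The variation therefore exists in $H^1$.

With the Jacobian $\mathcal J=1-sf''$, translation invariance shows that the deformed state has energy
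$$\int\Big[e_{\rm kin}\mathcal J^{-2}+e_{\rm int}\mathcal J^{-1}+\frac n8\mathcal J'^2\mathcal J^{-4}\Big]dx .$$
The coefficient of $s^2$ is $\|K^{3/2}\rho(f)\Psi_0\|^2$. Adding the results for $f=\cos qx$ and $f=\sin qx$ gives
$$\mu_3=L\big[(3e_{\rm kin}+e_{\rm int})q^4+nq^6/8\big].$$
Hence $\mu_3/\mu_1\le c^2q^2(1+C\varepsilon)$ for $|q|\le1/\varepsilon$. Hölder's inequality $\mu_1^3\le\mu_0^2\mu_3$ completes the proof. ∎

## Appendix C: A ring of fixed length

Here $u=0$, and constants may depend on $L$ and $\Lambda$. We first show that the penalty in Eq. (9) can be dropped:
$$K+X(h)\ge-\frac1{2g}\int\tilde h^2-o(1), \tag{C1}$$
uniformly for $h$ with $|h^{(k)}|\le\Lambda w$, $k\le5$.

Set $R=n^{0.52}$. Choose a smooth partition $\sum_l\zeta_l(P)^2+\zeta_\infty(P)^2=1$ that varies on the scale $R$. Let $\zeta_l$ be supported in $|P-2\pi nl|\le2R$, and $\zeta_\infty$ in $d(P)\ge R$. Since $\rho_q$ shifts $P$ by $q$, the localization error of $X(h)$ has norm at most $CN\sum_q|h_q|q^2/R^2=o(1)$.

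On the range of $\zeta_\infty$, Eq. (8) gives $K\ge vR\gg\|X(h)\|$. A state in the range of $\zeta_l$ can be boosted to $|P|\le2R$. The boost leaves $\langle X(h)\rangle$ unchanged and does not increase $\langle K\rangle$. In that window $\kappa P^4=o(1)$, so Eq. (9) implies (C1).

*Proof of (i).* Equation (C1) for $2V$ gives $K+X(V)\ge K/2-C$. The ground-state energy of $K+X(V)$ is nonpositive, so its ground state has $\langle K\rangle\le C$. The gap $2\pi v/L$ gives the claim.

*Proof of (ii).* For $0<s<1$, Eq. (C1) for $h_y/(1-s)$ gives
$$H\ge sK+H_I+\mathcal V/(1-s)-o(1).$$
The gap of $sK$ diverges. Letting $n\to\infty$ and then $s\to0$ gives the lower bounds on the eigenvalues. Equation (16) and the min–max principle give the upper bounds.

*Proof of (iii).* Fix $n$. The zero-range coupling is form bounded by $K+1$, uniformly in $y$, and $K$ has a gap. Second-order perturbation theory at each $y$ gives $H_\sigma\ge H_I+\mathcal V_n-O(\sigma)$, where
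$$\mathcal V_n(y)=-\sum_{q\ne0}\mu_{-1}(q)|h_q(y)|^2,\qquad h_q=\frac1L\sum_jg_je^{-iqy_j}.$$
The series converges uniformly by Eq. (C2) below. The trial states
$$\phi\,\Big(\Psi_0-\sigma\sum_{0<|q|\le q_0}h_qK^{-1}\rho_q\Psi_0\Big)$$
give the matching upper bound when $\sigma\to0$ and then $q_0\to\infty$. The argument of Sec. IV D, now without a penalty, shows that the limiting dynamics is generated by $H_I+\mathcal V_n$.

For $|q|\le Q$, Eq. (8) gives $\mu_{-1}\le N/(2v^2)$. Together with $\mu_{-1}\ge\mu_0^2/\mu_1$ and Lemma 3, this shows that $2\mu_{-1}(q)/L\to1/g$ for every fixed $q$.

For $|q|>Q$, integration by parts gives
$$|\langle\psi,\rho_q\Psi_0\rangle|\le\frac{\sqrt N}{|q|}\big(\|\nabla\psi\|+\|\psi\|\|\nabla\Psi_0\|\big).$$
With Eq. (B1), it follows that
$$\mu_{-1}(q)\le\frac{Cn}{q^2}\Big(1+\frac{n^{7/4}}{E_q}\Big), \tag{C2}$$
where $E_q$ is the lowest eigenvalue of $K$ at momentum $q$. For $Q<|q|\le\pi n$, Eq. (8) gives $E_q\ge vQ$. For $|q|>\pi n$, the center-of-mass energy gives $E_q\ge q^2/(2N)\ge n/C$. Thus $\mu_{-1}(q)$ is bounded uniformly in $q$ and $n$.

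By dominated convergence, each pair potential in $\mathcal V_n$ tends to $-(g_jg_l/g)(\delta-1/L)$ in the Sobolev space $H^{-1}$. In one dimension this implies convergence of the quadratic forms relative to the kinetic energy. After constants are subtracted, $H_I+\mathcal V_n$ therefore tends to $H_c$ in the norm-resolvent sense, which proves (iii). ∎

## References

1. J. Bardeen, G. Baym, and D. Pines, Phys. Rev. **156**, 207 (1967).
2. J. Catani *et al.*, Phys. Rev. A **85**, 023623 (2012).
3. A. Recati, J. N. Fuchs, C. S. Peça, and W. Zwerger, Phys. Rev. A **72**, 023616 (2005).
4. M. Will, G. E. Astrakharchik, and M. Fleischhauer, arXiv:2101.11997.
5. A. Petković and Z. Ristivojevic, arXiv:2103.08772.
6. M. Schecter and A. Kamenev, arXiv:1307.4409; see Eqs. (17) and (18) of the supplement.
7. S. I. Mistakidis, A. G. Volosniev, and P. Schmelcher, arXiv:1911.05353.
8. K. Myśliwy and R. Seiringer, arXiv:2003.12371.
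9. J. Lampart and P. Pickl, arXiv:2011.14428.
10. J. Lampart and A. Triay, arXiv:2411.11655.
11. J. Lampart, P. Pickl, and S. Spruck, arXiv:2604.11976.
12. E. B. Davies, J. Math. Phys. **20**, 345 (1979).
13. D. Mitrouskas and P. Pickl, arXiv:2105.02841.
14. E. Cárdenas, J. K. Miller, D. Mitrouskas, and N. Pavlović, arXiv:2502.18678.
15. W. F. Wreszinski and M. A. da Silva Jr., arXiv:cond-mat/0411640; G. L. Sewell and W. F. Wreszinski, arXiv:0810.4874.
16. E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. **16**, 407 (1961).
17. E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963); E. H. Lieb, *ibid.* **130**, 1616 (1963).
18. C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).
19. T. C. Dorlas, Commun. Math. Phys. **154**, 347 (1993).
20. M. Gaudin, Phys. Rev. A **4**, 386 (1971).
21. M. Lewin, J. Funct. Anal. **260**, 3535 (2011).
22. R. D. Puff, Phys. Rev. **137**, A406 (1965); S. Stringari, arXiv:cond-mat/9311024.
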